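# The Newtonian limit of inductive $f(R)$ gravity and the field of extended sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scali and Piattella reconstructed a family of non-analytic $f(R)$ Lagrangians from a correction $c_1/r^n$ to the Schwarzschild metric. Scali later proposed a potential for extended sources by superposing that correction. Here it is shown that superposition fails for every extended source, and the correct potential is derived. In the first part, the far field of a static body of any shape is obtained in the full theory. The term $c_1/r^n$ is universal, and the source first enters through an irrational power of $r$ that the original Laurent ansatz omits. In the second part, exact static solutions are constructed for bodies with no symmetry, and their Newtonian limit is proved to obey a generalized Thomas–Fermi equation. For each density profile, the irrational term vanishes at exactly one mass. The correction to Newton's potential also obeys bounds that do not depend on the number or the masses of the stars.

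## 1. Introduction

General relativity (GR) is tested most accurately in the Solar System [1], which makes this a sensible starting point for extensions such as $f(R)$ gravity [2]. Scali and Piattella [3] required the field of a static spherical source to differ from Schwarzschild's by a Laurent series in $1/r$. They found $f'(R)=1+c_1/r^n+\mathcal O(r^{-n-1})$, with an integer $n\ge2$, and reconstructed the Lagrangian from this solution.

Scali [4] then applied the model to a source of mass $M$ and density $\rho=M\hat\rho$. Summing point contributions, he obtained

$$\Phi_{\rm conv}(x)=\Phi_N(x)-\frac{c_1}{2}\int\frac{\hat\rho(x')}{|x-x'|^n}\,d^3x', \tag{1}$$

where $\Phi_N$ is Newton's potential and a small ball around $x$ is excluded from the integral. This formula was proposed as the basis for a study of galactic dynamics.

The sum in (1) presupposes linear weak-field equations. In this model, however, $f''$ diverges at $R=0$, and the equation for $f'(R)$ stays nonlinear however weak the field is. It is proved below that the Newtonian limit is

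$$\Phi=\Phi_N-\frac\sigma2,\qquad \Delta\sigma=n(n-1)\,c_1^{-2/n}\,\sigma^{(n+2)/n}-\frac{8\pi G}{3}\rho,\qquad \sigma\to0\ \text{ at infinity}. \tag{2}$$

Several ingredients are known.

- Spherical stars in such models were computed numerically in [5, 6], and the radial vacuum form of (2) appears in [6].
- The insensitivity of the far field to the source is familiar from chameleon theories [7, 8].
- For a radial scalar in flat space, the power-law tail and the exponent of its first correction were found by Zhdanov and Stashko [9, App. A].
- For $n=4$, Eq. (2) is the Thomas–Fermi equation, whose asymptotics go back to Sommerfeld [10]. The flat-space comparison arguments used here follow that literature [11–14].
- The construction of exact solutions adapts the strategy of Andersson, Beig and Schmidt for elastic bodies in GR [15].

What appears to be new is the far-field expansion in the full theory without symmetry, the existence of exact solutions with a proved Newtonian limit, and the consequences for the model of [3, 4]. These are treated in Sections 2, 3 and 4 respectively.

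## 2. The inductive model far from a source

Let $\kappa=8\pi G$ and $c_1>0$, and set

$$p=\frac{n+2}{n},\qquad \lambda=n(n-1)c_1^{-2/n},\qquad \sigma_0(r)=\frac{c_1}{r^n},$$

so that $\Delta\sigma_0=\lambda\sigma_0^p$. The Lagrangian of [3, 4] reads

$$f(R)=R+\frac{p}{p+1}(3\lambda)^{-1/p}\,|R|^{1+1/p}. \tag{3}$$

With $\phi=f'(R)=1+\sigma$, one has $R=3\lambda|\sigma|^{p-1}\sigma$. The field equations are

$$\phi R_{\mu\nu}-\tfrac12 f g_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi=\kappa T_{\mu\nu},$$

and their trace is

$$\Box\sigma=U(\sigma)+\frac\kappa3T,\qquad U(\sigma)=\frac{2f-R\phi}{3}=\lambda|\sigma|^{p-1}\sigma\Big(1+\frac{\sigma}{n+1}\Big). \tag{4}$$

Linearizing about $\sigma_0$ gives the operator $\Delta-\omega/r^2$, with $\omega=(n+2)(n-1)$. Its decaying radial solution is $r^{-n-\zeta}$, where

$$\zeta=\tfrac12\Big(\sqrt{(2n+1)^2-8}-(2n-1)\Big). \tag{5}$$

The radicand lies strictly between $(2n)^2$ and $(2n+1)^2$. Hence $\zeta$ is irrational and $\frac12<\zeta<1$.

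Fix $q>3$ and $\tau\in(\zeta,1)$, and write $\langle x\rangle=(1+r^2)^{1/2}$. Decay is measured by the norms

$$\|v\|_{X^j_\gamma}=\|v\|_{W^{j,q}(|x|<2)}+\sup_{\varrho\ge1}\varrho^{\gamma}\|v(\varrho\,\cdot)\|_{W^{j,q}(1<|x|<2)} .$$

By Sobolev embedding, $v\in X^2_\gamma$ implies $v=\mathcal O(r^{-\gamma})$ and $\partial v=\mathcal O(r^{-\gamma-1})$, with corresponding Hölder bounds.

A *static solution* will mean a time-independent solution on $\mathbb R\times\mathbb R^3$ such that:

- $g_{00}<0$, $g_{0i}=0$ and $g-\eta\in X^2_\tau$, which includes the usual $1/r$ falloff;
- $\phi\in W^{2,q}_{\rm loc}$ is positive and tends to $1$ at infinity;
- $T_{\mu\nu}$ is bounded and has compact spatial support.

On time-independent functions $\Box$ is elliptic, with no zeroth-order term. The maximum principles and interior estimates used below are those of [16, Chs. 6 and 9].

**Theorem 1.** *For any static solution with $T\le0$ and $T\not\equiv0$, the field $\sigma$ is positive everywhere, and there is a constant $b$ such that*

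$$\sigma=\frac{c_1}{r^n}\Big(1+\frac{b}{r^\zeta}+\mathcal O(r^{-\tau})\Big). \tag{6}$$

*Proof.* Equation (4) gives $(\Box-U/\sigma)\sigma\le0$, with $U/\sigma\ge0$. By the strong maximum principle, a nonpositive minimum would force $\sigma\equiv0$ and hence $T\equiv0$. Thus $\sigma>0$.

*Order of decay.* Outside a large sphere,

$$\tfrac12\lambda\sigma^p\le\Box\sigma\le2\lambda\sigma^p,\qquad \tfrac12\lambda\sigma_0^p\le\Box\sigma_0\le2\lambda\sigma_0^p .$$

Therefore $t\sigma_0$ is an upper barrier if $t^{p-1}\ge4$, and a lower barrier if $t^{p-1}\le\frac14$. Choosing the two values of $t$ to enclose $\sigma$ on the sphere gives

$$0<t_-\le\sigma/\sigma_0\le t_+ . \tag{7}$$

Rescaled interior estimates then yield $\partial\sigma=\mathcal O(r^{-n-1})$ and $\partial^2\sigma=\mathcal O(r^{-n-2})$. Consequently $v=\sigma-\sigma_0$ satisfies

$$(\Delta-Q)v=\mathcal O(r^{-n-2-\tau}),\qquad Q=\frac{n(n-1)}{r^2}\,\frac{y^p-1}{y-1},\qquad y=\frac{\sigma}{\sigma_0}. \tag{8}$$

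*Leading coefficient.* The quotient $(y^p-1)/(y-1)$ is strictly increasing and equals $1$ at $y=0$. By (7), $r^2Q$ therefore exceeds $n(n-1)$ by a fixed amount. For small $\beta>0$ and large $r$ it follows that

$$(\Delta-Q)\,r^{-n-\beta}\le-C^{-1}r^{-n-\beta-2}.$$

A large multiple of $r^{-n-\beta}$ then dominates $\pm v$, so $y\to1$ and $r^2Q\to\omega$. The same barrier now works for every $\beta\in(0,\zeta)$. Taking $\beta>\frac12$ gives $(Q-\omega/r^2)v=\mathcal O(r^{-n-3})$, whence

$$(\Delta-\omega/r^2)\,v=F,\qquad F=\mathcal O(r^{-n-2-\tau}).$$

*First correction.* Let $\nu=n+\zeta$, and let a bar denote the spherical mean. Since $\bar v$ decays, variation of constants gives

$$\bar v=b\,c_1r^{-\nu}+\frac1{2\nu-1}\int_r^\infty\big(t^{\nu+1}r^{-\nu}-t^{2-\nu}r^{\nu-1}\big)\bar F(t)\,dt$$

for some $b$. As $\tau>\zeta$, the integral converges and is $\mathcal O(r^{-n-\tau})$.

Let $Y(r)$ be the $L^2(S^2)$ norm of $v-\bar v$ at radius $r$. The first nonzero eigenvalue of $-\Delta_{S^2}$ is $2$, and $\omega+2=n(n+1)$. Wherever $Y>0$, the Cauchy–Schwarz inequality thus gives

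$$Y''+\frac2rY'-\frac{n(n+1)}{r^2}Y\ge-Cr^{-n-2-\tau}.$$

Because $\tau<1$, a large multiple of $r^{-n-\tau}$ is an upper barrier, so $Y=\mathcal O(r^{-n-\tau})$. Interior estimates make this bound pointwise, which proves (6). ∎

The constant in the remainder depends only on $U$, on the bound for $g-\eta$, and on (7) and the radius from which it holds.

Only three properties of $U$ were used: $\sigma U>0$ for $\sigma\neq0$, and, for small positive $\sigma$, $U=\lambda\sigma^p(1+\mathcal O(\sigma^{1/n}))$ and $U'=\mathcal O(\sigma^{p-1})$. Theorem 1 therefore holds for any completion of (3) with these properties. This matters because (3) is intended in [3, 4] only as a low-curvature approximation.

The theorem shows that $c_1$ is not a charge. One star, or any static assembly of matter with $T\le 0$, produces the same leading term, and always with the positive sign. Moreover, the remainder $\mathcal O(r^{-n-1})$ assumed in [3, 4] is possible only if $b=0$.

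## 3. Newtonian limit

Let $\epsilon$ stand for the inverse square of the speed of light. The density is taken of order $\epsilon$, and

$$c_1=\epsilon c_*,\qquad \lambda=\epsilon^{1-p}\lambda_*,\qquad \lambda_*=n(n-1)c_*^{-2/n},$$

so that $c_1/r^n$ is of Newtonian order. Rescaling lengths by $\epsilon^{-1/n}$ turns this into a limit of large, dilute bodies in a single fixed theory.

With $\sigma\simeq\epsilon u$, all three terms of (4) are of order $\epsilon$, and one is led to

$$\Delta u=\lambda_*|u|^{p-1}u-\frac\kappa3\rho,\qquad u\to0\ \text{ at infinity}. \tag{9}$$

Let $\rho\ge0$ be bounded, compactly supported and not zero. Then $0$ and $\frac23|\Phi_N|$ are a subsolution and a supersolution of (9), so a solution lies between them. It is unique because the nonlinearity is increasing. The proof of Theorem 1 applies to it, so it has the expansion (6), with some coefficient $b_N$. In particular, $u\in X^2_n$ and $\inf\langle x\rangle^nu>0$.

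**Theorem 2.** *Let $\Omega$ be a bounded connected Lipschitz domain. Let $\rho$ be measurable, lie between two positive constants on $\Omega$, and vanish outside it. Let $u$ solve (9).*

*(a) For all small $\epsilon>0$ the theory (3) has an exact static solution with energy density $\epsilon\rho$. Its stresses are continuous, are $\mathcal O(\epsilon^2)$, and vanish outside $\Omega$. The family is analytic in $\epsilon$, and*

$$g_{00}=-1-2\epsilon\Big(\Phi_N-\frac u2\Big)+\mathcal O(\epsilon^2),\qquad g_{ij}=\Big[1-2\epsilon\Big(\Phi_N+\frac u2\Big)\Big]\delta_{ij}+\mathcal O(\epsilon^2), \tag{10}$$

*with remainders in $X^2_\tau$. The dominant energy condition and $T\le0$ hold, and the coefficient $b$ of (6) tends to $b_N$.*

*(b) Conversely, consider any family of static solutions with $g\to\eta$ in $X^2_\tau$. Suppose that $T_{\mu\nu}/\epsilon$ is uniformly bounded, is supported in a fixed ball, and tends almost everywhere to ${\rm diag}(\rho,0,0,0)$. Then $-(1+g_{00})/2\epsilon\to\Phi_N-u/2$ uniformly.*

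The obstacle to a perturbative proof is that (3) is singular at the background value $R=0$. It is avoided by expanding about $u$ in a space that records the exact decay $r^{-n}$. In that space $u$ is an interior point of the positive cone, where the nonlinearity is analytic.

### 3.1. The static equations

Write

$$\phi=e^\chi,\qquad \phi\,g=-e^{2W}dt^2+e^{-2W}h,$$

where $h$ is a Riemannian metric on $\mathbb R^3$. Define

$$E=-e^{-2W}\phi^{-2}\,T^0{}_0,\qquad S_{ij}=\phi^{-1}T_{ij},\qquad V(\chi)=\frac{\phi R-f}{2\phi^2}=\frac{3\lambda|\sigma|^{p+1}}{2(p+1)\phi^2}.$$

With traces and covariant derivatives taken with respect to $h$, the Einstein-frame form [2] of the field equations is

$$\Delta_hW=\frac\kappa2(E+{\rm tr}\,S)-e^{-2W}V, \tag{11}$$

$$3\Delta_h\chi=2e^{-2W}V'(\chi)-\kappa(E-{\rm tr}\,S), \tag{12}$$

$$G_{ij}(h)=\Theta_{ij}, \tag{13}$$

where

$$\Theta_{ij}=2\Big(\partial_iW\partial_jW-\tfrac12h_{ij}|\partial W|^2\Big)+\tfrac32\Big(\partial_i\chi\,\partial_j\chi-\tfrac12h_{ij}|\partial\chi|^2\Big)-e^{-2W}Vh_{ij}+\kappa S_{ij}.$$

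When (11) and (12) hold, the terms containing $V$ cancel in the divergence of $\Theta$, leaving

$$\nabla^i\Theta_{ij}=\kappa J_j,\qquad J_j=\nabla^iS_{ij}+(E+{\rm tr}\,S)\,\partial_jW-\tfrac12(E-{\rm tr}\,S)\,\partial_j\chi . \tag{14}$$

The condition for the matter to be in equilibrium is $J=0$.

### 3.2. Three linear operators

**The Laplacian** is an isomorphism $X^2_\tau\to X^0_{\tau+2}$. Indeed, summing over dyadic shells bounds the Newton potential of $F\in X^0_{\tau+2}$ by $C\|F\|\langle x\rangle^{-\tau}$. Interior estimates control its derivatives, and injectivity is Liouville's theorem.

**The linearized scalar operator** $\mathcal A=\Delta-p\lambda_*u^{p-1}$ is an isomorphism $X^2_n\to X^0_{n+2}$. It is injective by the maximum principle.

To solve $\mathcal Av=F$, split $F=\sum F_j$ over dyadic shells. Choose rescaled cutoffs $\vartheta_j$ equal to one near ${\rm supp}\,F_j$, and put $v_1=\sum\vartheta_j\Delta^{-1}F_j\in X^2_n$. Since $q>3$, the error $F-\mathcal Av_1$ is bounded pointwise by $C\langle x\rangle^{-n-2}$. On the other hand,

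$$-\mathcal Au=(p-1)\lambda_*u^p+\frac\kappa3\rho\ \ge\ C^{-1}\langle x\rangle^{-n-2}.$$

A multiple of $u$ therefore bounds the solutions of the Dirichlet problems $\mathcal Av_2=F-\mathcal Av_1$ on large balls. A subsequence converges to a solution with $|v_2|\le Cu$, and interior estimates put $v_2$ in $X^2_n$.

**The divergence of symmetric tensors** has a right inverse on equilibrated forces. Let $\Pi$ be the $L^2(\Omega)$-orthogonal projection that annihilates the six Euclidean Killing fields, and let $L^q_0=\Pi L^q(\Omega;\mathbb R^3)$. Bogovskii's theorem [17, Sec. III.3] provides, for $j=0,1$, a bounded linear solution operator for ${\rm div}\,v=F$, from the mean-zero functions in $W_0^{j,q}(\Omega)$ to $W_0^{j+1,q}(\Omega)$.

Given $F\in L^q_0$, first solve $\partial_iD_{ij}=F_j$. Orthogonality to rotations gives $\int D_{[ij]}=0$. One can therefore solve $\partial_kY_{kij}=D_{[ij]}$ with $Y_{kij}=-Y_{kji}\in W^{2,q}_0$. The tensor

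$$(\mathcal BF)_{ij}=D_{(ij)}+\partial_k(Y_{ikj}+Y_{jki})$$

is symmetric, belongs to $W^{1,q}_0(\Omega)$, and has divergence $F$.

### 3.3. Solution of the reduced system

Set

$$W=\epsilon\tilde w,\quad \chi=\epsilon\tilde u,\quad S=\epsilon^2\mathcal BF,\quad h=\delta+\epsilon^2m,\quad E=\epsilon\rho\,e^{-2W-2\chi},$$

with unknowns $(\tilde w,\tilde u,F,m)\in X^2_\tau\times X^2_n\times L^q_0\times X^2_\tau$. Let $H^k=h^{ij}\Gamma^k_{ij}$. The reduced system consists of (11), (12) and

$$\Pi J=0,\qquad R_{ij}(h)-\nabla_{(i}H_{j)}=\Theta_{ij}-h_{ij}\,{\rm tr}\,\Theta . \tag{15}$$

The left side of the last equation equals $-\frac12h^{ab}\partial_a\partial_bh_{ij}$ plus terms quadratic in $\partial h$.

Divide the four equations by $\epsilon,\epsilon,\epsilon^2,\epsilon^2$ respectively. On the open set $\inf\langle x\rangle^n\tilde u>0$,

$$\frac{V}{\epsilon^2}=\frac{3\lambda_*}{2(p+1)}\,\tilde u^{p+1}\Big(\frac{e^{\epsilon\tilde u}-1}{\epsilon\tilde u}\Big)^{p+1}e^{-2\epsilon\tilde u}.$$

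Real powers are analytic on bounded continuous functions with positive infimum, such as $\langle x\rangle^n\tilde u$. The system thus defines a map into $X^0_{\tau+2}\times X^0_{n+2}\times L^q_0\times X^0_{\tau+2}$ that is analytic in the unknowns and in $\epsilon$, including at $\epsilon=0$.

At $\epsilon=0$ the system reads

$$\Delta\tilde w=\frac\kappa2\rho,\qquad \Delta\tilde u=\lambda_*\tilde u^p-\frac\kappa3\rho,\qquad F=-\Pi\Big[\rho\,\nabla\Big(\tilde w-\frac{\tilde u}2\Big)\Big],$$

together with a Poisson equation for $m$, whose source lies in $X^0_{\tau+2}$ and depends only on $\tilde w,\tilde u,F$. It has a solution with $\tilde w=\Phi_N$ and $\tilde u=u$.

The derivative at this solution is triangular. Up to constant factors its diagonal entries are $\Delta$, $\mathcal A$, the identity and $\Delta$, all of which are isomorphisms. The implicit function theorem now gives an analytic family of solutions of the reduced system.

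### 3.4. Recovery of the full equations

It remains to show that $H=0$ and $J=0$. By (15), $J=\xi\,1_\Omega$ for some Euclidean Killing field $\xi$, and

$$G_{ij}(h)=\Theta_{ij}+Z_{ij},\qquad Z_{ij}=\nabla_{(i}H_{j)}-\tfrac12h_{ij}\nabla_kH^k .$$

The Bianchi identity holds in the sense of distributions for $h\in W^{2,q}_{\rm loc}$, by smoothing. Together with (14), it gives

$$\nabla^iZ_{ij}=-\kappa\,\xi^j1_\Omega . \tag{16}$$

Put $N=\|H\|_{X^1_{1+\tau}}$, which is finite, and $|\xi|=\|\xi\|_{L^2(\Omega)}$. Below, $C$ is independent of $\epsilon$.

*First, $N\le C|\xi|$.* In coordinates, (16) takes the form $\Delta H_j=\partial_iA_{ij}+B_j$, with

$$|A|\le C\big(|h-\delta||\partial H|+|\partial h||H|\big),\qquad |B|\le C\big(|\partial h||\partial H|+|\partial h|^2|H|+|\xi|1_\Omega\big).$$

Hence

$$\|A\|_{X^0_{2+2\tau}}+\|B\|_{X^0_{3+2\tau}}\le C(\epsilon^2N+|\xi|).$$

Since $H$ decays, it is the Newton potential of $\partial_iA_{ij}+B_j$. Because $\tau>\frac12$, both $A$ and $\langle x\rangle B$ are integrable. The potential is therefore a monopole $-(4\pi r)^{-1}\int B$ plus a remainder bounded by $C(\epsilon^2N+|\xi|)\,r^{-2}$ for $r\ge1$. It is bounded by $C(\epsilon^2N+|\xi|)$ for $r\le 1$.

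The monopole vanishes because $H=o(1/r)$. Interior $W^{1,q}$ estimates then give $N\le C(\epsilon^2N+|\xi|)$, and the claim follows for small $\epsilon$.

*Second, $|\xi|\le C\epsilon^2N$.* Test (16) against $\vartheta\xi$, where $\vartheta$ is a cutoff at a large radius $\varrho$:

$$\kappa\int_\Omega\sum_j(\xi^j)^2\,dv_h=\frac12\int\vartheta\,Z^{ij}(\mathcal L_\xi h)_{ij}\,dv_h+\int Z^i{}_j\,\xi^j\,\partial_i\vartheta\,dv_h .$$

Since $\mathcal L_\xi\delta=0$, one has $|\mathcal L_\xi h|\le C\epsilon^2|\xi|\langle x\rangle^{-\tau}$. The first integral is thus at most $C\epsilon^2N|\xi|$, again because $\tau>\frac12$.

On the support of $\partial\vartheta$, the tensor $Z=G(h)-\Theta$ equals the linearized Einstein tensor $G^{\rm lin}(h-\delta)$ up to $\mathcal O(\varrho^{-2-2\tau})$ in the $L^q$ mean. The tensor $G^{\rm lin}$ is symmetric and divergence-free on all of $\mathbb R^3$, so

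$$\int G^{\rm lin}_{ij}\,\xi^j\,\partial_i\vartheta\,d^3x=\int G^{\rm lin}_{ij}\,\partial_i(\vartheta\xi^j)\,d^3x=0 .$$

The second integral is therefore $\mathcal O(\varrho^{1-2\tau})$ and tends to zero. This proves the claim.

The two inequalities force $\xi=0$ and $H=0$ for small $\epsilon$. Hence (11)–(13) hold exactly, and expanding $g$ gives (10). The energy conditions hold because the stresses are $\mathcal O(\epsilon^2)$ while the density on $\Omega$ is at least $\epsilon\inf_\Omega\rho$.

Finally, the proof of Theorem 1 applies to $\sigma/\epsilon$ with constants uniform in $\epsilon$. Thus

$$\big|r^\zeta(\sigma/\sigma_0-1)-b\big|\le Cr^{\zeta-\tau}$$

outside a fixed ball. Letting first $\epsilon\to0$ and then $r\to\infty$ gives $b\to b_N$. This proves (a).

If $\Omega$ is a ball of radius $a$ and $\rho$ is radial, the same proof can be run on spherically symmetric fields, with $S_{ij}=\epsilon^2Ph_{ij}$ and $P(r)=-\int_r^aF_r\,dr'$. The body is then a spherical perfect fluid.

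### 3.5. The converse

Under the hypotheses of (b), $|\Box\langle x\rangle^{-n}|\le C\langle x\rangle^{-n-2}$ uniformly in $\epsilon$. Also $1+\sigma/(n+1)\ge\frac12$, since $\phi>0$. As $p>1$, Eq. (4) shows that $\pm t\langle x\rangle^{-n}$ are barriers for $\sigma/\epsilon$, with a large $t$ independent of $\epsilon$.

By interior estimates, $\sigma/\epsilon$ is bounded in $X^2_n$, and every limit point solves (9). Uniqueness gives $\sigma/\epsilon\to u$ uniformly.

It follows that $h\to\delta$ in $X^2_\tau$, so $\Delta_h\to\Delta$ in operator norm. The right side of (11), divided by $\epsilon$, tends to $\kappa\rho/2$ in $X^0_{\tau+2}$. Hence $W/\epsilon\to\Phi_N$ in $X^2_\tau$. Since $g_{00}=-e^{2W-\chi}$, this proves (b). ∎

## 4. Extended sources

Absorbing $\epsilon$ into $\rho$ and $c_1$ turns (9) and (10) into Eq. (2). In this section $\sigma[\rho]$ denotes the solution of (2) for a bounded, nonzero density $\rho\ge0$ of compact support, and $b[\rho]$ is its coefficient in (6). The value of $b$ does not depend on the origin, since a translation changes $\sigma_0$ only at relative order $1/r$.

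**Theorem 3.**

*(i) The map $\rho\mapsto\sigma[\rho]$ is strictly increasing, and $\sigma[\rho_1+\rho_2]<\sigma[\rho_1]+\sigma[\rho_2]$.*

*(ii) For no source does the potential (1) agree with (2) on an open set lying farther from the source than the excluded radius.*

*(iii) Let $\hat\rho$ be bounded below by a positive constant on some ball. Then $b[M\hat\rho]$ is continuous and strictly increasing in $M$, and it vanishes for exactly one mass.*

*(iv) Let $A_n=\big(\frac{n+1}{n-1}\big)^{n/2}\le3$. At distance $d$ from the convex hull of the source,*

$$\sigma\le A_n\frac{c_1}{d^n}. \tag{17}$$

*If $\rho\le\rho_1$ on the ball of radius $d$ about a point $x$, then, whatever lies outside that ball,*

$$\sigma(x)\le\Big(\frac{\kappa\rho_1}{3\lambda}\Big)^{n/(n+2)}+2^nA_n\frac{c_1}{d^n}. \tag{18}$$

*Proof.* (i) Monotonicity follows from the strong maximum principle. Since $(s+t)^p>s^p+t^p$ for $s,t>0$, the sum $\sigma[\rho_1]+\sigma[\rho_2]$ is a strict supersolution for the density $\rho_1+\rho_2$.

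(ii) In the region considered, (1) corresponds to $\sigma_{\rm conv}=\hat\rho*\sigma_0$. Jensen's inequality gives

$$\Delta\sigma_{\rm conv}=\lambda\,\hat\rho*\sigma_0^p>\lambda\,(\hat\rho*\sigma_0)^p=\lambda\,\sigma_{\rm conv}^p .$$

The inequality is strict because $|x-x'|$ is not almost everywhere constant on the source. The vacuum equation thus fails at every point of the region.

(iii) Let $\sigma_1<\sigma_2$ be two positive decaying solutions of $\Delta\sigma=\lambda\sigma^p$ outside a ball. By (6), their difference $v$ solves $\Delta v=Qv$ with $Q=\omega r^{-2}+\mathcal O(r^{-2-\zeta})$. Put $\psi_\pm=r^{-\nu}(1\pm r^{-1/2})$, with $\nu=n+\zeta$ as before. Then

$$(\Delta-Q)\psi_\pm=\pm\big(\nu-\tfrac14\big)r^{-\nu-5/2}+\mathcal O(r^{-\nu-2-\zeta}).$$

As $\zeta>\frac12$, beyond some radius $r_1$ the function $\psi_+$ is a subsolution and $\psi_-$ is a positive supersolution. Comparing $v$ with multiples of these gives

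$$0<b_2-b_1\le C\max_{|x|=r_1}v . \tag{19}$$

The first inequality and (i) prove strict monotonicity. For $M$ in a compact interval of $(0,\infty)$, the radius $r_1$ and the constant $C$ are uniform by (i). Moreover,

$$v\le\sigma[(M_2-M_1)\hat\rho]\le\tfrac23(M_2-M_1)\,|\Phi_N[\hat\rho]| ,$$

so (19) also proves continuity.

For small $M$, one has $\sigma\le\frac23|\Phi_N|<\sigma_0$ on a sphere enclosing the source, and hence $\sigma<\sigma_0$ outside it. Since $\sigma_0$ has $b=0$, Eq. (19) gives $b<0$.

For large $M$, let $\rho\ge\rho_0$ on a ball of radius $a$, centred at the origin. Continue $\sigma_0$ into this ball by $c_1a^{-n}\big[1+\frac n2(1-r^2/a^2)\big]$. The resulting function is $C^1$. It is a subsolution of (2), but not a solution, provided

$$\frac\kappa3\rho_0\ \ge\ \frac{n\,c_1}{a^{n+2}}\Big[3+(n-1)\Big(1+\frac n2\Big)^p\Big].$$

This holds for large $M$. Then $\sigma>\sigma_0$ outside the ball, and (19) gives $b>0$.

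(iv) In an empty half-space $z>0$, the function $A_nc_1z^{-n}$ solves $\Delta v=\lambda v^p$ and diverges at $z=0$. It therefore dominates $\sigma$, which gives (17).

For (18), use a barrier of Keller–Osserman type [18]. Measure $r$ from $x$ and put $v=K d^n(d^2-r^2)^{-n}$, with $K=2^nA_nc_1$. Then

$$\Delta v=Kd^n\,\frac{6n(d^2-r^2)+4n(n+1)r^2}{(d^2-r^2)^{n+2}}\le\frac{4n(n+1)Kd^{n+2}}{(d^2-r^2)^{n+2}}=\lambda v^p .$$

Adding the constant $(\kappa\rho_1/3\lambda)^{1/p}$ to $v$ gives a supersolution of (2) that diverges on the boundary of the ball. Its value at $r=0$ is the right side of (18). ∎

Parts (ii) and (iii) delimit the earlier results. Formula (1) reproduces the leading term $c_1/r^n$ because $\hat\rho$ is normalized to one, but it does not solve the field equation.

The Laurent ansatz of [3, 4] is likewise exceptional. For any spherical profile admitted by Theorem 2 and any mass but one, the exact fluid solutions have $b\ne0$ when $\epsilon$ is small. Their scalar curvature is

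$$R=\frac{3n(n-1)c_1}{r^{n+2}}\Big(1+\frac{p\,b}{r^\zeta}+\mathcal O(r^{-\tau})\Big).$$

Passing to the areal radius changes $r$ only by a factor $1+\mathcal O(r^{-\tau})$. The irrational term therefore persists in Schwarzschild coordinates, and no expansion in integer powers can describe these solutions.

Part (iv) bears directly on galaxies, because it requires no smoothing of the stars. Define $v^2=r\,\partial_r\Phi$ and $v_N^2=r\,\partial_r\Phi_N$ along a radial segment. Equation (2) gives

$$\int_{r_1}^{r_2}(v^2-v_N^2)\,\frac{dr}{r}=\frac{\sigma(r_1)-\sigma(r_2)}2 . \tag{20}$$

Suppose that the density within $0.1$ pc of each endpoint is below $10^{-18}\ {\rm kg\,m^{-3}}$, as in diffuse interstellar gas. Take also

$$c_1\le2GM_\odot R_\odot^{n-1}\simeq4.2\times10^{-6}R_\odot^n,$$

which is weaker than the minimal requirement imposed in [3]. For every $n\ge2$, the two terms in (18) are then below $9\times10^{-17}$ and $3\times10^{-18}$. The integral (20) is thus less than $5\times10^{-17}$ in magnitude, whereas a rotation speed of $220\ {\rm km\,s^{-1}}$ corresponds to $v^2\simeq5\times10^{-7}$.

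One may instead refit $c_1$ on galactic scales, as suggested in [4]. The bound $\sigma\le\frac23|\Phi_N|$ still gives $|\Phi|\le\frac43|\Phi_N|$ for every $c_1$ and every shape. This is the familiar factor $4/3$ of $f(R)$ gravity [2].

## 5. Conclusions

The Lagrangian reconstructed in [3] admits exact static bodies of arbitrary Lipschitz shape, and its Newtonian limit is Eq. (2). This equation replaces the convolution (1) and needs no short-distance cutoff.

The term $c_1/r^n$ found inductively turns out to be the far field of every static source with $T\le0$ and $T\not\equiv0$. Such terms cannot be added, because each is the response of a nonlinear equation to a whole source. The source first appears at order $r^{-n-\zeta}$, with a coefficient that, in the Newtonian limit, increases with the mass and changes sign once. For couplings in the range allowed in [3], the mean effect on galactic rotation curves is about ten orders of magnitude too small to matter.

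Some questions are left open. The range of $\epsilon$ in Theorem 2 depends on $\rho$ and $c_*$, and no uniformity is claimed as the screening becomes arbitrarily strong. The stresses that support the non-spherical bodies are constructed, not derived from a given constitutive law. The dynamical stability of the solutions has not been studied.
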